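# Independent creep avalanches of an elastic wall in a Brownian force landscape

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the low-temperature creep of an elastic wall pinned by Brownian random forces, in any dimension and for any ferromagnetic elastic kernel. We prove that the activated motion consists of exactly independent creep avalanches. Under slow driving their sizes and shapes have the law of zero-temperature depinning avalanches, whatever the height of the barriers being crossed. At fixed field they are ignited as a Poisson process in logarithmic time. Their areas have exponent $3/2$ in each time window, and an explicit density, with exponent $5/4$ for a long line, when all windows are pooled. A wall of $N$ sites rests between times $t_1$ and $t_2$ with probability at least $(\ln t_1/\ln t_2)^{N/6}$, and this exponent is sharp.

## I. Introduction

A magnetic domain wall pushed by a field far below its depinning threshold advances only by thermal activation. Its mean velocity in this creep regime is described by scaling theory and has been measured over many decades [1,2]. How the motion is distributed in space and time is less well understood.

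Functional renormalization suggested that an activated jump releases an avalanche like those seen at depinning [3]. Simulations at vanishing temperature then showed that elementary activated events gather into *cluster events* (CE) with depinning exponents [4–6]. Grassi *et al.* [7] imaged the ultra slow growth of domains in Pt/Co/Pt and found it consistent with such creep avalanches. They inferred nearly independent clusters, areas distributed as at depinning, and broadly distributed waiting times between ignitions. Later work observed the clustering in other films [8] and determined how temperature limits the size of the clusters [9,10].

This evidence is experimental, numerical or perturbative, or rests on scaling arguments. Exact avalanche statistics are known in the Brownian force model, the spatially extended version of the model of Alessandro *et al.* [11], but only in two limits. One is the zero-temperature dynamics, which crosses no barrier [12–14]. The other is the ground state, which ignores barriers. It was solved for a particle in Refs. [15–17] and treated with replicas for a wall in Ref. [18]. Creep lies between the two, and its state depends on the saddles of a high-dimensional landscape.

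In this work we solve the creep of that model in the Arrhenius limit. We identify the state reached by the thermal dynamics after a time $e^{U/T}$, and show that it has independent increments in both the field and the barrier scale $U$. The approximate independence and depinning statistics of Ref. [7] become exact, and the waiting-time statistics are derived without assuming a distribution of barriers. To our knowledge this is the first exact solution for the creep avalanches of a spatially extended wall. The solution needs Brownian forces, so its exponents are not those of the films.

## II. Methods

The wall is a vector $u\in Q=[0,\infty)^N$, with area $|u|=\sum_x|u_x|$. Inequalities, minima $\wedge$ and maxima $\vee$ are taken site by site, and $\mathbf 1=(1,\dots,1)$. In a field $w\in Q$ the energy is

$$\mathcal H_w(u)=\tfrac12\,u\cdot Ku-w\cdot u-\sum_x\int_0^{u_x}F_x(s)\,ds .\tag{1}$$

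Here $K=m^2+L$ with $m>0$, and $(Lu)_x=\sum_yc_{xy}(u_x-u_y)$ with arbitrary $c_{xy}=c_{yx}\ge0$. We write $\omega_q$ for the eigenvalues of $L$, and $\bar c=\max_x\sum_yc_{xy}$. The forces $F_x$ are independent Brownian motions with $F_x(0)=0$ and variance $2\sigma s$.

The wall starts at $u=0$ and follows Metropolis dynamics on a grid of spacing $a$. Each site attempts the steps $\pm a$ at unit rate. A step that stays in $Q$ is accepted with probability $\min(1,e^{-\Delta\mathcal H/T})$. The *Arrhenius limit* is $T\to0$ at fixed $U=T\ln t$, followed by $a\to0$. As in Refs. [4,5], it is taken at finite $N$.

Fix $0<U\le\infty$. An *escape* from $u$ is a continuous path $\gamma:[0,1]\to Q$ with $\gamma(0)=u$ and $\gamma\ge u$, such that

$$\mathcal H(\gamma(s))<\mathcal H(u)+U\ \text{ for all }s,\qquad \mathcal H(\gamma(1))<\mathcal H(u).$$

The path need not be monotone. A state with no escape is *$U$-stable*.

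Our reference is the zero-temperature result [12–14]. After a field increment $h\in Q$, the displacement $\Delta u$ of a pinned wall is independent of its past and satisfies

$$\mathbb E\,e^{-\lambda\cdot\Delta u}=e^{-\Phi(\lambda)\cdot h},\qquad (K\Phi)_x+\sigma\Phi_x^2=\lambda_x ,\tag{2}$$

for $\lambda\in Q$. The solution $\Phi\in Q$ exists and is unique, being the minimizer on $Q$ of a strictly convex function. For uniform $\lambda$ it is $\Phi=(\sqrt{m^4+4\sigma\lambda}-m^2)/2\sigma$. The area $S=|\Delta u|$ therefore has the density

$$P(S\,|\,H)=\frac{H}{2\sqrt{\pi\sigma}\,S^{3/2}}\,e^{-(H-m^2S)^2/4\sigma S},\qquad H=|h|.\tag{3}$$

We write $S_m=\sigma/m^4$.

## III. Results

### A. Wall motion in the Arrhenius limit

The first result holds sample by sample, and so applies to short-range disorder as well.

**Theorem 1.** *Let the $F_x$ be any continuous functions with $F_x(s)=o(s)$. There is a least $U$-stable state $u_U(w)$, and it is nondecreasing in $w$ and $U$. Suppose that it is continuous at a point $(w,U)$ with $w>0$ and $U<\infty$. Let $T\ln t\to U$, and assume that:*

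- *the field never exceeds $w$ before time $t$;*
- *for each $\delta>0$, the field is at least $w-\delta\mathbf 1$ during a final interval of length $t'$, with $T\ln t'\to U$.*

*Then, in the Arrhenius limit, the wall at time $t$ converges in probability to $u_U(w)$.*

The proof is in Appendix A. It rests on a no-passing rule, in the line of Middleton's rule at $T=0$ [19] and the ordering theorems of Kolton *et al.* [4].

Two protocols are covered.

- **Steady creep.** Under the ramp $w(t)=te^{-U/T}\mathbf 1$, the wall follows $s\mapsto u_U(s\mathbf 1)$ at fixed $U$.
- **Fixed field.** At constant $w$, the wall follows $U\mapsto u_U(w)$.

We define a CE as a jump of these processes. It consists of one escape over a barrier $U$, together with all the faster activated and deterministic motion that follows. Grouping events by a barrier threshold follows Refs. [6,9].

### B. Event correlations

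**Theorem 2.** *For Brownian forces, $u_U(w)$ is almost surely continuous at each fixed $(w,U)$ with $w>0$. Let $0<w_1\le\dots\le w_n$ and $0<U_1\le\dots\le U_n\le\infty$. Then $u_{U_1}(w_1)$ and the increments $u_{U_{k+1}}(w_{k+1})-u_{U_k}(w_k)$ are independent. Moreover,*

$$\mathbb E\,e^{-\lambda\cdot u_U(w)}=e^{-\Phi(\lambda)\cdot w}\,G_U(\lambda),\tag{4}$$

*where $G_U$ does not depend on $w$. Its end values are $G_{0^+}=1$ and*

$$G_\infty(\lambda)=\left[\frac{\det K}{\det\big(K+2\sigma\,\mathrm{diag}\,\Phi(\lambda)\big)}\right]^{1/2}.\tag{5}$$

The proof is in Appendices B and C. Its mechanism is the following. Whether a state is stable is decided by the landscape ahead of it. By the no-passing rule, whether a stable state is the *first* stable state is decided by the landscape behind it. The total force vanishes at that state, so the landscape ahead always has the same law, whatever the history. Bertoin [16] split the landscape in this way at the ground state of a particle. The no-passing rule lets us do it for a wall trapped by a finite barrier.

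In either protocol the wall is thus a nondecreasing, stochastically continuous process with independent increments. By the Lévy–Itô theorem [20], its jumps form a Poisson point process. There is no drift, because $\Phi$ and $\ln G_\infty$ grow sublinearly in $\lambda$. Hence *all the motion occurs in CE, and these are exactly independent.*

### C. Event areas and shapes in steady creep

At fixed $U$, the factor $G_U$ cancels from the increments.

**Corollary.** *For every $U$, every $w>0$ and every $h\in Q$,*

$$\mathbb E\,e^{-\lambda\cdot[u_U(w+h)-u_U(w)]}=e^{-\Phi(\lambda)\cdot h}.\tag{6}$$

*The process of creep avalanches in steady creep has the same law as the process of zero-temperature avalanches.*

A time window in which the field rises by $h\mathbf 1$ therefore has a total reversed area distributed as in Eq. (3), with $H=Nh$. The mean number of CE in that window with area in $dS$ is

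$$\frac{Nh}{2\sqrt{\pi\sigma}}\,S^{-3/2}e^{-S/4S_m}\,dS .\tag{7}$$

Since $\lambda$ in Eq. (6) is an arbitrary vector, the identity covers every geometric observable. In particular, the avalanche shapes computed at $T=0$ in Ref. [13] hold unchanged in creep, at all scales. Activation modifies the individual avalanches of a given sample, but its only effect on the law of the process is an additive offset with Laplace transform $G_U$.

### D. Event areas at fixed field

Let $\nu_{12}(dS)$ be the mean number of CE with area in $dS$ that are ignited between times $e^{U_1/T}$ and $e^{U_2/T}$. By Theorem 2 it does not depend on $w$, and

$$\int(1-e^{-\lambda S})\,\nu_{12}(dS)=\ln\frac{G_{U_1}(\lambda\mathbf 1)}{G_{U_2}(\lambda\mathbf 1)} .\tag{8}$$

**Theorem 3.** *(a) For $0<U_1<U_2<\infty$,*

$$\nu_{12}(dS)=e^{-S/4S_m}\,\nu^0_{12}(dS),$$

*where $\nu_{12}^0$ does not depend on $m$. For all large $s$,*

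$$C_1s^{-1/2}\le\nu_{12}^0(s,\infty)\le C_2s^{-1/2},$$

*with positive constants that depend on $U_1,U_2,\sigma,N$ and the couplings.*

*(b) Pooled over all ignition times, the CE areas have the density*

$$\nu(S)=\frac{e^{-S/4S_m}}{4S}\sum_q\mathrm{erfcx}\!\left(\omega_q\sqrt{S/4\sigma}\right),\tag{9}$$

*where $\mathrm{erfcx}(z)=e^{z^2}\mathrm{erfc}(z)$.*

Part (a) is proved in Appendix D. It says that avalanches ignited by temperature alone have the depinning exponent $3/2$ and exactly the depinning cut-off.

For part (b), insert the end values of $G_U$ in Eq. (8) and use Frullani's integral. With $\Phi$ the uniform solution,

$$-\ln G_\infty=\frac12\sum_q\ln\frac{\omega_q+m^2+2\sigma\Phi}{\omega_q+m^2}
=\sum_q\int_0^\infty\frac{dH}{2H}\,e^{-(\omega_q+m^2)H/2\sigma}\,(1-e^{-\Phi H}).$$

Since $e^{-\Phi H}$ is the Laplace transform of Eq. (3),

$$\nu(S)=\frac{e^{-S/4S_m}}{4\sqrt{\pi\sigma}\,S^{3/2}}\sum_q\int_0^\infty dH\,e^{-H^2/4\sigma S-\omega_qH/2\sigma}.$$

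The Gaussian integral gives Eq. (9).

For a ring with nearest-neighbor coupling $c$, we have $\omega_q=2c(1-\cos q)$. Let $N\to\infty$ and then take $S\gg\sigma/c^2$. Using $\int_{\mathbb R}\mathrm{erfcx}(y^2)\,dy=\Gamma(1/4)/\sqrt2$, we find

$$\frac{\nu(S)}N\simeq\frac{\Gamma(1/4)}{8\pi}\Big(\frac{\sigma}{c^2}\Big)^{1/4}S^{-5/4}\,e^{-S/4S_m}.\tag{10}$$

On a $d$-dimensional lattice, $\mathrm{erfcx}(z)\simeq1/\sqrt\pi z$ gives the power $S^{-3/2}\ln S$ for $d=2$ and $S^{-3/2}$ for $d\ge3$.

For a long line, a histogram of a whole relaxation thus has a different exponent from that of steady creep. Such differences were anticipated by scaling arguments for vortex avalanches [21].

### E. Waiting times

Let $\Pi(U_1,U_2)$ be the probability that, at fixed field, no CE is ignited between $t_1=e^{U_1/T}$ and $t_2=e^{U_2/T}$. By Theorem 2 it is independent of the earlier motion.

**Theorem 4.** *For all $K$ and all $0<U_1<U_2<\infty$,*

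$$\Pi(U_1,U_2)\ge\Big(\frac{U_1}{U_2}\Big)^{N/6}=\Big(\frac{\ln t_1}{\ln t_2}\Big)^{N/6}.\tag{11}$$

*The bound is sharp: $\Pi(sU_1,sU_2)\to(U_1/U_2)^{N/6}$ as $s\to0$.*

The proof is in Appendix E. By scaling, the limit $s\to0$ is equivalent to $K\to0$ at fixed barriers.

The waiting times at fixed field are therefore broader than any power law, uniformly in $m$. For $U_2-U_1\ll U_1$, the limiting law has the local form $(t_2/t_1)^{-\alpha}$, with

$$\alpha=\frac{NT}{6U_1}.\tag{12}$$

Grassi *et al.* inferred a small exponent $\alpha\approx0.05$ and compared it with two predictions of the form $T/U^*$. In one, $U^*$ is a microscopic energy [22]. In the other, it is the barrier that limits the motion [23]. Equation (12) is of the second kind.

In steady creep, by contrast, the Corollary gives exponential waiting times between CE above any given area. In this model, broad waiting times are a signature of aging.

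## IV. Conclusions

In a Brownian force landscape, creep proceeds by independent avalanches. In steady creep they have the full depinning law, at any barrier height. At fixed field they keep the depinning exponent and cut-off in each time window, and their ignitions are spread over logarithmic time.

The scope of these results is limited in three ways.

- Only Theorem 1 applies to short-range disorder. With Brownian forces, equilibrium and depinning avalanches have the same law, so the model cannot decide between the two sets of exponents for Pt/Co/Pt.
- We have not determined the statistics of the elementary events inside a CE. Nor have we explained the growth of the cut-off with window duration reported in Ref. [7].
- The thermal cut-off of Refs. [9,10] lies outside the Arrhenius limit.

## Appendix A: Stable states and the Arrhenius limit

For the properties of stable states we assume only that the $F_x$ are locally bounded, with $\limsup_{s\to\infty}F_x(s)/s\le0$. Then $\mathcal H$ is locally Lipschitz and tends to infinity at infinity. Since $K_{xy}\le0$ for $x\ne y$,

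$$\mathcal H(u\wedge v)+\mathcal H(u\vee v)\le\mathcal H(u)+\mathcal H(v).\tag{A1}$$

Let $B$ be a box $[0,b]$ or $Q$ itself. A state of $B$ is *stable in $B$* if it has no escape lying in $B$.

**Lemma (no passing).** *Let $z$ be stable in $B$, let $u\le z$, and let $\gamma$ be an escape from $u$ in $B$. Then an initial segment of $\gamma\wedge z$ is an escape from $u$.*

*Proof.* Put $f=\mathcal H(\gamma\wedge z)-\mathcal H(u)$ and $g=\mathcal H(\gamma\vee z)-\mathcal H(z)$. Both vanish at $s=0$. By Eq. (A1), $f+g<U$ everywhere and $f(1)+g(1)<0$.

Let $s_*<1$ be the infimum of the times at which $f$ or $g$ is negative. Up to $s_*$ both are nonnegative, hence both are below $U$. By continuity they remain below $U$ until some later time at which one of them is negative. It cannot be $g$, for then $\gamma\vee z$ would give an escape from $z$ in $B$. So it is $f$. ∎

We use three consequences.

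**Existence.** The states stable in $B$ include the minimizers of $\mathcal H$ on $B$. They form a closed set, because an escape survives a small translation, truncated at the faces of $B$. If $z$ and $z'$ are stable, so is $z\wedge z'$: two applications of the Lemma would otherwise turn an escape into a constant path. The stable state of least area is therefore the least stable state.

**Locality.** By the Lemma, every $v\le u_U$ with $v\neq u_U$ has an escape in $[0,u_U]$. Hence $u_U$ is the least state stable in any box that contains it, and it is the unique minimizer of $\mathcal H$ on $[0,u_U]$. The state $u_\infty$ is the least global minimizer. Also, $u_U=u_\infty$ once $U$ exceeds the oscillation of $\mathcal H$ on $[0,u_\infty]$.

**Comparison.** Raising $U$, or raising the forces in $B$, preserves every escape. It can therefore only advance the least state stable in $B$.

**Proof of Theorem 1.** The rate of a forward step increases with the field and with the positions of the other sites, and the rate of a backward step decreases. Ordered walls in ordered fields can thus be coupled so as to stay ordered. Fix a small $\delta>0$.

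*Lower bound.* Let $z=u_{U-\delta}(w-\delta\mathbf 1)$. During the final interval, the wall dominates a chain started at $0$, driven by $w-\delta\mathbf 1$ and confined to $[0,z]$.

For $v\in[0,z]$, consider the path component of $v$ in the set $\{\mathcal H<\mathcal H(v)+U-\delta\}\cap[0,z]$. The minimum of $\mathcal H$ on its closure is attained in the component, at a state with no escape in $[0,z]$. By locality this state is $z$. So every $v$ is joined to the minimizer $z$ by a path that rises by less than $U-\delta$. On the grid the same holds up to $O(a)$.

For a finite Metropolis chain, $T$ times the logarithm of the relaxation time tends to

$$\max_{v,v'}\,[\,M(v,v')-\mathcal H(v)-\mathcal H(v')+\min\mathcal H\,],$$

where $M(v,v')$ is the least maximal energy of a path from $v$ to $v'$ [24]. Here this quantity is at most $U-\delta+O(a)$. The confined chain thus equilibrates within the final interval, and its Gibbs measure concentrates at $z$.

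*Upper bound.* Let now $z=u_{U+\delta}(w+\delta\mathbf 1)$. The wall is dominated by a chain driven by $w$, confined to $\{v\ge z\}$, and started at the least grid point $z_a\ge z$.

Let $V$ be the bounded path component of $z$ in $\{v\ge z:\ \mathcal H_{w+\delta\mathbf 1}(v)-\mathcal H_{w+\delta\mathbf 1}(z)<U+\delta\}$. By the stability of $z$, the difference $\mathcal H_w(v)-\mathcal H_w(z)$ is at least $\delta|v-z|$ on $V$. It is at least $U+\delta$ on the boundary of $V$ relative to $\{v\ge z\}$.

The Boltzmann weights are invariant, so at any time the chain occupies $v$ with probability at most $e^{-[\mathcal H_w(v)-\mathcal H_w(z_a)]/T}$. The mean number of steps out of $V$ is then at most $C(a)\,t\,e^{-[U+\delta-O(a)]/T}$, which vanishes. Inside $V$, the same bound concentrates the chain at $z$.

Letting $\delta\to0$ completes the proof. ∎

## Appendix B: A landscape of parabolic wells

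We first replace the Brownian forces by

$$F_x(s)=\varepsilon\,\mathcal N_x(s)-\kappa s ,$$

where the $\mathcal N_x$ are independent Poisson processes of rate $\rho=2\sigma/\varepsilon^2$, and $\kappa=\varepsilon\rho$. For $\phi\in Q$, let $\mathbb P^\phi$ be the law with rates $\rho e^{-\varepsilon\phi_x}$ and the same $\kappa$. Put $\psi(\phi)=\rho(e^{-\varepsilon\phi}-1+\varepsilon\phi)$. In this appendix $\Phi$ solves $K\Phi+\psi(\Phi)=\lambda$, with $\psi$ acting site by site.

Let $A_U$ be the event that $0$ is $U$-stable in zero field, and let $p_U(\phi)=\mathbb P^\phi(A_U)$.

**Force balance.** Let $u=u_U(w)$. Stability makes the force on each site nonpositive just ahead of $u_x$. If $u_x>0$, locality makes it nonnegative just behind $u_x$. Since $F_x$ jumps only upward, the force vanishes. If $u_x=0$, the force $w_x+\sum_yc_{xy}u_y$ is nonnegative, so it vanishes again. Thus

$$w=W(u):=Ku-F(u),\qquad F(u)=(F_x(u_x))_x .\tag{B1}$$

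**Splitting.** Let $\theta_uF=(F_x(u_x+\cdot)-F_x(u_x))_x$. In the field $W(u)$, the energy of $u+v$ relative to $u$ is the zero-field energy of $v$ in the landscape $\theta_uF$. So $u$ is stable in that field exactly when $\theta_uF\in A_U$.

Let $R_U(u)$ be the event that $W(u)\in Q$ and that, in this field, no other point of $[0,u]$ is stable in $[0,u]$. It depends only on the landscape in $[0,u]$, which is independent of $\theta_uF$. By the Lemma, for $W(u)\in Q$,

$$u=u_U(W(u))\iff R_U(u)\ \text{holds and}\ \theta_uF\in A_U .$$

By Eq. (B1), $W$ maps the set of such $u$ bijectively onto $Q$. It is piecewise affine, with Jacobian $J=\det(K+\kappa)$.

Let $Z(w,u,F)\ge0$ depend on $F$ only in $[0,u]$, and let $Y\ge0$. Changing variables from $w$ to $u$ and averaging gives

$$\int_Q dw\;\mathbb E^\phi\big[Z(w,u_U(w),F)\,Y(\theta_{u_U(w)}F)\big]
=J\,\mathbb E^\phi[Y;A_U]\int_Q du\;\mathbb E^\phi\big[Z(W(u),u,F);R_U(u)\big].\tag{B2}$$

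Taking $Y=1$ shows that $p_U(\phi)>0$. Comparing a general $Y$ with $Y=1$ shows that, for almost every $w$, *the landscape ahead of $u_U(w)$ is independent of that state and of the landscape behind it, and has the law $\mathbb P^\phi(\,\cdot\,|A_U)$.*

**One-point law.** Take $\phi=\Phi(\lambda)$. For the landscape in $[0,u]$,

$$\frac{d\mathbb P^\phi}{d\mathbb P}=e^{-\phi\cdot F(u)-\psi(\phi)\cdot u}=e^{\phi\cdot W(u)-\lambda\cdot u}.$$

Insert this in Eq. (B2) with $Y=1$, and compare with the same equation for $\mathbb P$. For bounded continuous $\chi$ and almost every $w$,

$$\mathbb E^\phi\chi(u_U(w))=\frac{p_U(\phi)}{p_U(0)}\,e^{\phi\cdot w}\;\mathbb E\big[\chi(u_U(w))\,e^{-\lambda\cdot u_U(w)}\big].\tag{B3}$$

The choice $\chi=1$ gives Eq. (4), with

$$G_U(\lambda)=p_U(0)/p_U(\Phi(\lambda)).\tag{B4}$$

By monotonicity in $w$, Eq. (4) extends to all $w>0$. Its right side is continuous, so $u_U$ is almost surely continuous at each such $w$. Equation (B3) then extends as well.

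**Independence.** Write $u^j=u_{U_j}(w_j)$ and fix $k$. For $j<k$, locality shows that $u^j$ is determined by the landscape in $[0,u^k]$. For $j>k$, the difference $u^j-u^k$ is the least $U_j$-stable state of $\theta_{u^k}F$ in the field $w_j-w_k$.

The two families are therefore independent for almost every $w_k$, at fixed differences $w_j-w_k$. By continuity they are independent for all positive fields. Since this holds for each $k$, the increments are independent. The law of the landscape ahead also gives

$$\mathbb P\big(u_{U_2}(w)=u_{U_1}(w)\big)=p_{U_2}(0)/p_{U_1}(0).\tag{B5}$$

**The end point $U=\infty$.** We factorize the ground-state condition into a forward and a backward part, as Sinai did for a particle [15]. The event $R_\infty(u)$ says that $W(u)\in Q$ and that $u$ is the unique minimizer on $[0,u]$. In the field $W(u)$,

$$\mathcal H(u-v)-\mathcal H(u)=\tfrac12v\cdot Kv-\sum_x\int_0^{v_x}[F_x(u_x)-F_x(u_x-s)]\,ds .$$

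The reversed increments have the law of $F$. As all $u_x\to\infty$, the probability of this minimizing property thus tends to $p_\infty(\phi)$, provided that ties have probability zero.

Ties are indeed negligible. The concave function $\min\mathcal H_w$ is differentiable for almost every $w$, so the global minimizer is unique for almost every $w$. Equation (B2), with $Y$ the indicator of a tie, then gives ties zero probability on $A_\infty$.

Now take $Y=1$ and let $Z$ be the indicator of $w\in[n,2n]^N$. With $u=ny$,

$$1=J\,p_\infty(\phi)\int_Qdy\;\mathbb P^\phi\big(W(ny)/n\in[1,2]^N,\ R_\infty(ny)\big).$$

By the law of large numbers, $W(ny)/n\to K_\phi y$, where $K_\phi=K+\mathrm{diag}\,\psi'(\phi)$. This matrix has a nonnegative inverse with positive diagonal, so $K_\phi^{-1}[1,2]^N$ lies in the interior of $Q$.

Dominated convergence applies. Indeed, if the largest coordinate $y_x$ exceeds $4/m^2$, the event requires $F_x(ny_x)\ge m^2ny_x/2$, whose probability is exponentially small in $ny_x$. The integral thus tends to $p_\infty(\phi)/\det K_\phi$, and

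$$p_\infty(\phi)=\big[\det K_\phi/\det(K+\kappa)\big]^{1/2}.\tag{B6}$$

## Appendix C: The Brownian limit

**Convergence.** Denote the quantities of Appendix B by a superscript $\varepsilon$. By Donsker's and Skorokhod's theorems, we may couple the landscapes so that $F^\varepsilon\to F$ locally uniformly as $\varepsilon\to0$.

At the most advanced site, Eq. (B1) gives $m^2u_x\le w_x+F^\varepsilon_x(u_x)$. By Kolmogorov's inequality, $u^\varepsilon_U(w)$ is tight uniformly in $\varepsilon$. Locality and comparison then give, for any small $\delta>0$ and with probability tending to one,

$$u_U^\varepsilon(w-\delta\mathbf 1)\le u_U(w)\le u_U^\varepsilon(w+\delta\mathbf 1).$$

The difference between the outer terms has Laplace transform $e^{-2\delta\Phi^\varepsilon\cdot\mathbf 1}$, and hence mean area $2\delta N/m^2$. So $u_U^\varepsilon(w)\to u_U(w)$ in probability.

Since $\psi(\phi)\to\sigma\phi^2$, independence and Eq. (4) pass to the limit. Equations (B4) and (B6) give Eq. (5).

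**Change of mass.** For uniform $\phi$, the law $\mathbb P^\phi$ is again a model of parabolic wells, with $\sigma$ replaced by $\sigma e^{-\varepsilon\phi}$ and $m^2$ by $m^2+\psi'(\phi)$. In the limit, its squared mass is $M^2=m^2+2\sigma\phi$. By Eq. (B3), the law of $u_U(w)$ at mass $M$ is the law at mass $m$ reweighted by

$$e^{-(M^4-m^4)|u|/4\sigma}.\tag{C1}$$

**Continuity.** Brownian scaling gives, in law,

$$u_{b^3U}(bw;K)=b^2\,u_U(w;bK).\tag{C2}$$

A small change of $K$ changes the forces only slightly on a bounded box. By comparison, its effect is bounded by that of a small change of $w$. Hence $G_U$ is continuous in $U$. Together with Eq. (4) and monotonicity, this proves almost sure continuity at each fixed $(w,U)$.

**A trapping event.** Define

$$\Omega_U=\{F_x(s)\le-(1+\bar c+U)\ \text{ for all }x\text{ and all }s\in[1,2]\}.$$

This event has positive probability. On it, for $w\le\mathbf 1$, every force in the cube $[1,2]^N$ is at most $-U$. The state $\mathbf 1$ is then $U$-stable, and $u_U(w)\le\mathbf 1$.

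Rescaling $\Omega_1$ as in Eq. (C2) gives, for $b\le1$, an event of the same probability on which

$$u_{b^3}(b\mathbf 1)\le b^2\mathbf 1.\tag{C3}$$

By Blumenthal's zero-one law, these events almost surely occur for arbitrarily small $b$. Thus $u_U(w)\to0$ as $(w,U)\to0$, which means that $G_{0^+}=1$. This completes the proof of Theorem 2. ∎

## Appendix D: Areas in a time window

By Eqs. (8) and (C1), raising the mass from $m$ to $M$ multiplies $\nu_{12}$ by $e^{-(M^4-m^4)S/4\sigma}$. So $\nu^0_{12}=e^{S/4S_m}\nu_{12}$ does not depend on $m$.

By Eq. (4), $\mathbb E|u_U(h\mathbf 1)|=Nh/m^2+d_U$, where $0\le d_U\le d_\infty<\infty$. Also $\int S\,\nu_{12}(dS)=d_{U_2}-d_{U_1}$. We show that this difference is of order $1/m^2$, uniformly for $m\le1$. We take $w=\mathbf 1$.

**Upper bound.** Let $h=1+\max_x|F_x(2)|$, and let $\tilde u$ refer to the landscape $\theta_{2\cdot\mathbf 1}F$, which is independent of $h$ and $\Omega_U$. By comparison, $u_U(\mathbf 1)\le2\cdot\mathbf 1+\tilde u_U(h\mathbf 1)$. On $\Omega_U$ we have the better bound $u_U(\mathbf 1)\le\mathbf 1$. Averaging gives

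$$d_U\le2N+N\,\mathbb E h/m^2+[1-\mathbb P(\Omega_U)]\,d_U ,$$

so $d_U\le C/m^2$.

**Lower bound.** Let $\bar U=(U_1+U_2)/2$, and let $\eta$ be small. Choose a continuous function $g$ with $g(0)=0$ such that:

- $g\le0$ on $[0,\eta]$, with integral $-\bar U$;
- $g\ge0$ on $[\eta,2\eta]$;
- $g\ge3+2\bar U/\eta$ on $[2\eta,1]$.

The event $\Omega'$ that $|F_x-g|\le1$ on $[0,1]$ for all $x$ has positive probability. We work on this event. The $O(\eta)$ terms below do not depend on $g$ or $m$.

On the outer faces of $[0,\eta]^N$, the energy is at least $\bar U-O(\eta)>U_1$, while $\mathcal H(0)=0$. The minimizer on this cube is thus $U_1$-stable, and $u_{U_1}\le\mathbf 1$.

Next, consider a state whose smallest coordinate is $u_x<1$. The elastic force on $x$ is nonnegative. If $u_x\ge2\eta$, the total force on $x$ is positive. Otherwise, advance $x$ alone to $3\eta$. The energy rises by at most $\bar U+O(\eta)<U_2$, and ends lower by at least $\bar U-O(\eta)$. In both cases there is an escape, so $u_{U_2}\ge\mathbf 1$.

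At the state $\mathbf 1$, every force is at least $1$. Therefore $u_{U_2}-\mathbf 1$ dominates the state $u_{U_2}(\mathbf 1)$ of the independent landscape $\theta_{\mathbf 1}F$, whose mean area is at least $N/m^2$. Hence

$$d_{U_2}-d_{U_1}\ge\mathbb P(\Omega')\,N/m^2 .$$

**The tail.** Let $V(s)=\int_0^sS\,\nu^0_{12}(dS)$ and $\hat V(y)=\int e^{-yS}dV(S)$. Taking $y=m^4/4\sigma$, the two bounds say that $\hat V(y)$ lies between two positive multiples of $y^{-1/2}$ for small $y$. Now

$$V(s)\le e\,\hat V(1/s),\qquad V(s)\ge\hat V(A/s)-e^{-A/2}\,\hat V(A/2s).$$

With $A$ large and fixed, $V(s)$ therefore lies between two positive multiples of $\sqrt s$ for large $s$. Finally,

$$\frac{V(As)-V(s)}{As}\le\nu_{12}^0(s,\infty)\le\sum_{k\ge0}\frac{V(2^{k+1}s)}{2^ks},$$

and a sufficiently large $A$ proves Theorem 3(a). ∎

## Appendix E: Waiting times

**The bound.** Let $b=(U_2/U_1)^{1/3}>1$, and write $p_U^\varepsilon(K)$ for $p_U(0)$ in the model of Appendix B. Rescaling lengths by $b^2$ gives

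$$p^\varepsilon_{U_2}(K)=p^{\varepsilon/b}_{U_1}(bK)\ge p_{U_1}^{\varepsilon/b}(K).$$

The inequality holds because a larger $K$ raises the energy of every state relative to $0$.

Put $a_n=p_{U_1}^{\varepsilon}(K)$ with $\varepsilon=b^{-n}$. Since $A_\infty\subset A_{U_1}$ and $\kappa=2\sigma b^n$, Eq. (B6) gives $a_n\ge Cb^{-nN/2}$ with $C>0$.

The increments converge in law, and $\{0\}$ is closed. By Eq. (B5),

$$\Pi(U_1,U_2)\ge\limsup_n\frac{a_{n+1}}{a_n}\ge\limsup_n a_n^{1/n}\ge b^{-N/2}.$$

This is Eq. (11).

**Sharpness.** For $U\le1$, take $\lambda=U^{-2/3}\mathbf 1$. Equation (5) gives $G_\infty(\lambda)\le CU^{N/6}$. Equations (4) and (C3) give $G_U(\lambda)\ge\mathbb P(\Omega_1)e^{-N}$. Hence

$$\Pi(U,\infty)\le G_\infty(\lambda)/G_U(\lambda)\le C'U^{N/6}.$$

By independence, $\Pi$ is multiplicative over adjacent windows. Moreover $\Pi(1,\infty)>0$, by Eq. (11) and because $u_U=u_\infty$ for large $U$.

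The function $D(U_1,U_2)=\ln[\Pi(U_1,U_2)(U_2/U_1)^{N/6}]$ is thus nonnegative and additive over windows, and $D(U,1)$ stays bounded as $U\to0$. It follows that $D(sU_1,sU_2)\to0$ as $s\to0$. ∎
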